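\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathcal R}
\newcommand{\HH}{\mathcal H}

\title{Hirota's three-soliton condition for\\
partial difference equations on an arbitrary stencil}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The three-soliton condition is a standard test of integrability for
equations in Hirota bilinear form. Hietarinta and Zhang solved it for
one-component lattice equations on a $3\times3$ stencil, and found only
projections and limits of the equations of Hirota and Miwa. We treat
every finite stencil that is not contained in a line, with no
irreducibility assumption. The main work is in two dimensions, and
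higher dimensions follow. Unless the dispersion relation splits into
hyperplanes, the condition holds exactly for the projections of Hirota's
three-term and Miwa's four-term equation. Among all equations without
repeated factors there is exactly one further family, the products of
four hyperbolic sines. It occurs already on the $4\times4$ stencil, and
it fails the four-soliton condition. The proof uses the Newton polygon
of the equation and needs no computer algebra.
\end{abstract}

\section{Introduction}
Elastic scattering of solitons is one of the most visible signs of
integrability. For an equation in Hirota bilinear form two solitons
generically scatter elastically, and the first obstruction appears with
three. The three-soliton condition has therefore long been used to pick
out integrable equations from large families \cite{Hie87}.

Hietarinta and Zhang applied this test to partial difference equations
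on a $3\times3$ stencil \cite{HZ}, and to the $2\times N$ case in
\cite{HZ2}. Every equation in the list of \cite{HZ} is a projection, or
a limit of a projection, of the three-dimensional equation of Hirota
\cite{Hir81} or of Miwa \cite{Miw82}. A computer search has to fix the
stencil in advance, so it cannot tell whether this is a general law or
an effect of the small size.

In this paper the stencil is arbitrary. We show that the law is general
whenever the dispersion relation has a curved component. In that case an
equation that passes the test has at most four terms, is a projection of
one of the two master equations, and satisfies the $N$-soliton condition
for every $N$. Without a curved component the law can fail: the equation
\begin{equation}\label{eq:example}
f_{n+3,m+2}f_{n,m+1}-f_{n+3,m+1}f_{n,m+2}
-f_{n+2,m+3}f_{n+1,m}+f_{n+1,m+3}f_{n+2,m}=0
\end{equation}
satisfies the three-soliton condition but not the four-soliton
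condition. We determine all such exceptions that have no repeated
factor.

Section 2 sets up the problem and reviews earlier work. In Section 3 we
carry out the search, whose outcome is Theorem \ref{thm:main}. In
Section 4 we go through the resulting cases and relate them to the
master equations. The two directions are combined in Corollary
\ref{cor:main}.

\section{Hirota's method on the lattice}
\subsection{The bilinear form and its symbol}
We consider equations
\begin{equation}\label{eq:bil}
\sum_{v\in S}c_v\,f_{n+v}\,f_{n-v}=0,\qquad
c_v=c_{-v}\in\C\setminus\{0\},\qquad \sum_{v\in S}c_v=0 .
\end{equation}
The \emph{stencil} $S=-S$ is a finite subset of $\Q^d$, and the last
condition says that $f\equiv1$ is a solution. Rational shifts are
allowed because the centre $n$ need not be a lattice point, and because
we want to make rational linear changes of coordinates. A \emph{term} of
the equation corresponds to a pair $\pm v$. With Hirota derivatives
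\eqref{eq:bil} reads $P(D)f\cdot f=0$, where
\[
P(p)=\sum_{v\in S}c_v\,e^{v\cdot p}
\]
is the \emph{symbol}. The dispersion relation defines the set
$V=\{p\in\C^d:P(p)=0\}$.

Let $\R$ be the ring of all finite sums $\sum a_ve^{v\cdot p}$ with
$v\in\Q^d$. Divisibility and ideals always refer to rings of this kind.
Finitely many elements of $\R$ have their exponents in a common lattice,
and so can be treated as Laurent polynomials. We call $P$
\emph{squarefree} if, as a Laurent polynomial, it has no repeated
factor. This means that $\nabla P$ vanishes identically on no component
of $V$, so it does not depend on the lattice chosen.

\subsection{The soliton conditions}
For $p_1,\dots,p_N\in V$ with $P(p_i+p_j)\ne0$, Hirota's ansatz
\cite{Hir71,Hbook} is
\begin{equation}\label{eq:NSS}
f=\sum_{\mu\in\{0,1\}^N}\ \prod_{i<j}A_{ij}^{\mu_i\mu_j}\
e^{\sum\mu_i\eta_i},\qquad
\eta_i=n\cdot p_i+\eta_i^0,\qquad
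A_{ij}=-\frac{P(p_i-p_j)}{P(p_i+p_j)} .
\end{equation}
Substitute it into \eqref{eq:bil}. After clearing denominators, the
coefficient of $e^{\eta_1+\dots+\eta_N}$ is, up to sign,
\begin{equation}\label{eq:HN}
\HH_N=\sum_{\sigma\in\{\pm1\}^N}P\Big(\sum_i\sigma_ip_i\Big)
\prod_{i<j}\sigma_i\sigma_j\,P(\sigma_ip_i-\sigma_jp_j).
\end{equation}
The ansatz is a solution for all $\eta_i^0$ exactly when these sums
vanish for all subfamilies of the momenta \cite{Hbook}.

\begin{defn}\label{def:NSC}
The symbol $P$ satisfies the \emph{$N$-soliton condition} (NSC) if
$\HH_N$ is zero modulo the dispersion relations, that is, if $\HH_N$
lies in the ideal $\big(P(p_1),\dots,P(p_N)\big)$.
\end{defn}

The first nontrivial case is $N=3$ (3SC). Reduction by the dispersion
relation is also how the test is carried out in \cite{HZ}. We shall use
two simple properties.

\begin{itemize}
\item If $P$ is squarefree, the NSC is equivalent to the vanishing of
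$\HH_N$ on $V^N$. This follows from the Nullstellensatz, since a tensor
product of reduced $\C$-algebras is reduced. If $P$ has repeated
factors, the NSC can be stronger than pointwise vanishing.
\item A linear map $\pi:\Q^{d}\to\Q^{d'}$ induces the ring homomorphism
$e^{v\cdot p}\mapsto e^{\pi(v)\cdot p}$. We call the image $\pi P$ a
\emph{projection} of $P$. If $P$ satisfies the NSC, then so does
$\pi P$.
\end{itemize}

\subsection{The equations of Hirota and Miwa}
Let subscripts denote unit shifts in $\Z^3$, and let $(i,j,k)$ run over
the cyclic permutations of $(1,2,3)$. The equations of Hirota
\cite{Hir81} and Miwa \cite{Miw82} are
\begin{gather}
\sum a_i(a_j-a_k)\,\tau_i\tau_{jk}=0,\label{eq:Hirota}\\
\sum(a_i+a_j)(a_i+a_k)(a_j-a_k)\,\tau_i\tau_{jk}
+(a_1-a_2)(a_2-a_3)(a_3-a_1)\,\tau\tau_{123}=0.\label{eq:Miwa}
\end{gather}
As in \cite{Hir14}, we keep these names when the coefficients are
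replaced by arbitrary numbers with sum zero.

We quote one result (\cite{Miw82}; see also \cite[Sec.~2.2.2]{HZ}). For
every $N$, equation \eqref{eq:Miwa} has solutions of the form
\eqref{eq:NSS} with arbitrary phase constants. Each soliton has its own
generic pair of parameters $\kappa,\kappa'$, and its plane wave factor
is $z_1^{n_1}z_2^{n_2}z_3^{n_3}$ with
\begin{equation}\label{eq:PWF}
z_i=\frac{(1-a_i\kappa)(1-a_i\kappa')}{(1+a_i\kappa)(1+a_i\kappa')} .
\end{equation}

\subsection{Earlier searches}
For differential equations $P$ is a polynomial. The 3SC was used as a
search tool in this setting by Hietarinta \cite{Hie87}; see
\cite{Zha26} for a recent survey. Hirota's book \cite{Hbook} records
Hietarinta's example $D_xD_yD_zD_t$, which has three-soliton but no
four-soliton solutions. It was generalized by G\"urses and Pekcan
\cite{GP}. Recently Shi \cite{Shi1,Shi2,Shi3} has classified several
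families with no bound on the degree. In \cite{Shi3} it is proved that
the 3SC implies all NSC for irreducible polynomials, and for polynomials
in two variables without linear factors. Leading weighted parts, Newton
polygons and limits of large momenta are used in \cite{Shi2}, and tools
of the same general kind appear below. These results concern polynomial
symbols and do not cover \eqref{eq:bil}.

For lattice equations, the three-soliton classifications known to us are
those of \cite{HZ,HZ2}. The reductions of \eqref{eq:Hirota} and
\eqref{eq:Miwa}, which are Cases 1 and 2 below, are well known
\cite{Hir14,Mase}. Our task is to find out what else can pass the test.

\section{The search on an arbitrary stencil}
\subsection{Organizing the search}
In Sections 3.1--3.4 we assume that $d=2$, that $S$ is not contained in
a line, and that $P$ satisfies the 3SC. We organize the search by the
shape of the Newton polygon $\Delta$, the convex hull of $S$. It is
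symmetric about the origin. Recall that the Newton polygon of a product
is the Minkowski sum of the polygons of the factors. For an edge $E$ of
$\Delta$ we write $P_E=\sum_{v\in S\cap E}c_ve^{v\cdot p}$. We call $E$
\emph{bare} if $S\cap E$ consists of the two endpoints only.

Since $P$ is even, we may fix $\sigma_1=1$ in \eqref{eq:HN}. With
$q=p_3$ this gives
\begin{align}
\tfrac12\HH_3=\sum_{\sigma=\pm1}P(p_1-\sigma q)\Big[
&P(p_1-p_2)\,P(p_1+p_2+\sigma q)\,P(p_2-\sigma q)\nonumber\\
+\,&P(p_1+p_2)\,P(p_1-p_2+\sigma q)\,P(p_2+\sigma q)\Big].\label{eq:H3}
\end{align}
The plan is to send $p_1$ and $p_2$ to infinity and keep $q$ free. What
remains is a multiple of $P(q)$ that has few terms and a small Newton
polygon. Taking $p_1,p_2$ along two adjacent edges restricts the
boundary of $\Delta$. Taking both along the same edge restricts the
interior.

\subsection{Two adjacent edges}
\begin{lemma}\label{lem:corner}
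Let $E,E'$ be the edges that meet at a vertex $g$. Let $v\in S\cap E$
and $v'\in S\cap E'$ be different from $g$. Let $h\ne\pm g$ be a vertex
on the half of the boundary that runs from $g$ to $-g$ and begins with
$E$. If $h\neq v$ and $h\ne-v'$, then $P$ is a constant multiple of
\begin{equation}\label{eq:Pi}
\Pi(q)=\sinh\frac{(v-g)\cdot q}2\,\sinh\frac{(h-v)\cdot q}2\,
\sinh\frac{(h+v')\cdot q}2\,\sinh\frac{(v'-g)\cdot q}2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\ell,\ell'$ be linear forms whose maxima on $\Delta$ are attained
along $E$ and $E'$. For $t>0$ the form $\ell+t\ell'$ is maximal at $g$
only. As $t$ grows from $0$ to $\infty$, the form $\ell-t\ell'$ turns
from the outer normal of $E$ to that of $-E'$, and its maximum visits
every vertex strictly between $g$ and $-g$ on the half of the boundary
considered. After rescaling $\ell'$ we may therefore assume that
$\ell-\ell'$ is maximal at $h$ only.

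Give $e^{u\cdot p_1+u'\cdot p_2}$ the weight $\ell(u)+\ell'(u')$. The
highest weight that can occur in \eqref{eq:H3} is $M+M'$, where
$M=\ell(2g+h)$ and $M'=\ell'(2g-h)$. The part of this weight is
\begin{equation}\label{eq:top}
c_gc_h\sum_{u\in S\cap E}\ \sum_{u'\in S\cap E'}c_uc_{u'}\,
e^{(g+h+u)\cdot p_1+(g-h+u')\cdot p_2}\,T_{u,u'},
\end{equation}
where
\begin{align*}
T_{u,u'}&=2\cosh\big((g-u-u')\cdot q\big)+2\cosh\big((h-u+u')\cdot q\big)\\
&=4\cosh\big((\tfrac{g+h}2-u)\cdot q\big)\,
\cosh\big((\tfrac{g-h}2-u')\cdot q\big).
\end{align*}

We now eliminate $p_1$ and $p_2$ with linear functionals. Let
$L\subset\R$ be spanned by the $e^{u\cdot p}$ for which either
$\ell(u)<M$ or $u$ lies on the segment $g+h+E$. On $L$ define
\[
\lambda\Big(\sum a_ue^{u\cdot p}\Big)
=\frac{a_{g+h+v}}{c_v}-\frac{a_{2g+h}}{c_g}.
\]
If a multiple of $P$ lies in $L$, then its part with $\ell=M$ is a
multiple of $P_E$ supported on $g+h+E$. Comparing the lengths of the
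segments, we see that this part is a constant times
$e^{(g+h)\cdot p}P_E$. Hence $\lambda$ vanishes on $L\cap P\R$, and it
extends to a linear functional on $\R$ that vanishes on $P\R$. Define
$\lambda'$ in the same way, with $\ell',M',E',g-h,v'$ in place of
$\ell,M,E,g+h,v$.

Apply $\lambda$ in $p_1$ and $\lambda'$ in $p_2$ to \eqref{eq:H3}. By
the 3SC the result is divisible by $P(q)$. An exponential of weight less
than $M+M'$ has $\ell(u)<M$ or $\ell'(u')<M'$, and is annihilated. So
only \eqref{eq:top} contributes, and the result is $4c_gc_h$ times
\[
\Big[\cosh\big((\tfrac{g+h}2-v)\cdot q\big)
-\cosh\big(\tfrac{h-g}2\cdot q\big)\Big]
\Big[\cosh\big((\tfrac{g-h}2-v')\cdot q\big)
-\cosh\big(\tfrac{g+h}2\cdot q\big)\Big].
\]
This product equals $-4\Pi$. Thus $P$ divides $\Pi$.

The points $g,v,h,-v',-g$ are distinct and lie in this order on the
boundary of $\Delta$. Up to sign, their successive differences are the
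four vectors in \eqref{eq:Pi}. Hence $\Pi\ne0$, and its Newton polygon
is the convex hull of $\pm g,\pm v,\pm h,\pm v'$. This is contained in
$\Delta$, so $\Pi/P$ is constant.
\end{proof}

Suppose that $P$ is not a constant multiple of a product \eqref{eq:Pi}.
Then for every choice of $g,v,v'$, all vertices of $\Delta$ are among
$\pm g,\pm v,\pm v'$. So there are at most six vertices. If there are
six, every possible $v$ is a vertex. If there are four, at least one of
$v,v'$ is always a vertex. Consequently
\begin{equation}\label{eq:shapes}
\begin{array}{l}
\text{$\Delta$ is a hexagon with all edges bare,}\\
\text{or a parallelogram with at least one bare edge.}
\end{array}
\end{equation}

\subsection{A bare edge}
\begin{lemma}\label{lem:edge}
Let $E$ be a bare edge with endpoints $g,g'$, and put $2w=g-g'$.
\begin{itemize}
\item[(i)] If $c_g+c_{g'}\ne0$, then any two points $v,v'$ of $S$
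outside $E\cup(-E)$ satisfy $v'\equiv\pm v$ modulo $2w\Z$.
\item[(ii)] If $c_g+c_{g'}=0$, then $\sinh(w\cdot p)$ divides $P$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose coordinates $p=(x,y)$ in which $g=(1,1)$ and $g'=(-1,1)$. Then
\[
P_E=Ce^y\sinh(x-\xi),\qquad \gamma:=c_g+c_{g'}=-C\sinh\xi,
\]
for some $C\neq0$ and $\xi\in\C$. Let $\Gamma$ be the group
$\{s\in\C^2:e^{2w\cdot s}=1\}=\pi i\Z\times\C$, and fix
$s=(\delta,\eta)\in\Gamma$. We have $P_E(p+s)=\chi P_E(p)$ with
$\chi=e^{\delta+\eta}$.

As $\mathrm{Re}\,y\to+\infty$, the function $e^{-y}P(x,y)$ tends to
$C\sinh(x-\xi)$ locally uniformly in $x$. By Hurwitz's theorem $V$
contains points
\[
p_1=(\xi+\delta+o(1),\,Y+\eta),\qquad p_2=(\xi+o(1),\,Y),
\qquad Y\to+\infty .
\]
For these points $p_1-p_2\to s$, and with $q=(x,y)$,
\begin{align*}
e^{-Y}P(p_1-\sigma q)&\to-\sigma\chi Ce^{-\sigma y}\sinh x,\\
e^{-Y}P(p_2\pm\sigma q)&\to\pm\sigma Ce^{\pm\sigma y}\sinh x,\\
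e^{-2Y}P(p_1+p_2+\sigma q)&\to\chi Ce^{\sigma y}\sinh(\xi+\sigma x),\\
e^{-2Y}P(p_1+p_2)&\to-\chi\gamma .
\end{align*}
Hence $e^{-4Y}$ times \eqref{eq:H3} tends to
$\chi^2C^2\sinh^2\!x\,B(q)$, where
\[
B(q)=\gamma\,\big[P(q+s)+P(q-s)\big]-P(s)\big[P_E(q)+P_E(-q)\big].
\]
For each $Y$, the function \eqref{eq:H3} of $q$ is a multiple of $P$
with exponents in the finite set $S+S+S$. Such multiples form a
finite-dimensional vector space, so the limit is also a multiple of $P$.

Write $B=\sum_{v\in S}b_vc_ve^{v\cdot q}$. At the four points
$\pm g,\pm g'$ the number $b_v$ has the common value
$b=2\gamma\cosh(g\cdot s)-P(s)$. At the other points
$b_v=2\gamma\cosh(v\cdot s)$. The function $\sinh^2\!x\,(B-bP)$ is a
multiple of $P$, and its $y$-exponents lie strictly between $-1$ and
$1$. It is therefore zero. Thus $b_v=b$ for all $v$, which means that
\begin{equation}\label{eq:twoterm}
P(s)=2\gamma\,\big[\cosh(g\cdot s)-\cosh(v\cdot s)\big]
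\qquad\text{for } s\in\Gamma,\quad v\in S\setminus(E\cup-E).
\end{equation}

If $\gamma\ne0$, the function $\cosh(v\cdot s)$ on $\Gamma$ is the same
for all these $v$. The characters $e^{v\cdot s}$ and $e^{v'\cdot s}$ of
$\Gamma$ coincide exactly when $v-v'\in2w\Z$, and distinct characters
are linearly independent. This proves (i).

If $\gamma=0$, then $P$ vanishes on $\Gamma$. This follows from
\eqref{eq:twoterm}, or directly if $S=\{\pm g,\pm g'\}$. Since
$\sinh(w\cdot p)$ is squarefree and has zero set $\Gamma$, we get (ii).
\end{proof}

We say that the edge \emph{splits} if $c_g+c_{g'}=0$.

\subsection{Separable symbols}
A parallelogram with a split edge leads to the following situation.

\begin{lemma}\label{lem:sep}
Let $P=F(x)\sinh y$, where $F$ is odd and $F'(0)\ne0$. Then
$F=\alpha\sinh ax+\beta\sinh bx$ for some constants $\alpha,\beta,a,b$.
\end{lemma}

\begin{proof}
Write $F=\sum_j F_je^{jx}$, and suppose that there are at least three
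positive exponents. Let $a>b>c>0$ be the largest three. After scaling we
have $F_a=1$ and $b=a-2$; in particular $a>2$.

In \eqref{eq:H3} put $p_1=(x,y_1)$, $p_2=(\xi,y_2)$ and $q=(t,0)$, so
that $P(q)=0$. All summands contain the factor
$\sinh y_1\sinh y_2\sinh(y_1+y_2)\sinh(y_1-y_2)$. Fix numbers $y_1,y_2$
for which it is nonzero. Using that $F$ is odd, we find that
\begin{align*}
\sum_{\sigma=\pm1}\sigma F(t-\sigma x)\Big[
&F(x-\xi)\,F(t+\sigma x+\sigma\xi)\,F(t-\sigma\xi)\\
-\,&F(x+\xi)\,F(t+\sigma x-\sigma\xi)\,F(t+\sigma\xi)\Big]
\end{align*}
lies in the ideal $I=(F(x),F(\xi))$. So does its coefficient of
$e^{(3a-2)t}$. If $u_1+u_2+u_3=0$, the coefficient of $e^{(3a-2)t}$ in
$\prod_iF(t+u_i)$ is $F_b\sum_ie^{-2u_i}$. The coefficient we need is
therefore
\[
-8F_b\sinh x\,\sinh\xi\,\big[F(x-\xi)\sinh(x+\xi)+F(x+\xi)\sinh(x-\xi)\big].
\]
Subtracting a multiple of $F(x)$, we conclude that $G\sinh x\in I$,
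where
\begin{align*}
G=\sinh\xi\,\big[&F(x-\xi)\sinh(x+\xi)+F(x+\xi)\sinh(x-\xi)\\
&-2\cosh((a-1)\xi)\,F(x)\sinh x\big].
\end{align*}
The expansion of $G$ in $x$ is
\[
G=\sum_jF_j\big[\theta_{j-1}e^{(j+1)x}-\theta_{j+1}e^{(j-1)x}\big],
\qquad
\theta_m=\sinh\xi\,\big[\cosh m\xi-\cosh(a-1)\xi\big].
\]
Since $\theta_{\pm(a-1)}=0$, the $x$-exponents of $G$ lie in
$[1-a,a-1]$.

Let $\lambda$ be any linear functional in the variable $\xi$ that
vanishes on the multiples of $F(\xi)$. Then $\lambda(G)\sinh x$ is a
multiple of $F(x)$ with exponents in $[-a,a]$, so it equals $\rho F(x)$
with a constant $\rho$. At $x=0$ we have $G=-2F(\xi)\sinh^2\xi$, so
$\lambda(G)\sinh x$ vanishes there to second order. As $F'(0)\ne0$, this
forces $\rho=0$, and hence $\lambda(G)=0$. Since $\lambda$ was
arbitrary, $F(\xi)$ divides every coefficient of $G$.

The coefficient of $e^{(c+1)x}$ is
$F_c\theta_{c-1}-F_{c+2}\theta_{c+3}$. We have $c<c+2<a$, so
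$F_{c+2}=0$ unless $c+2=b$, and in that case
$\theta_{c+3}=\theta_{a-1}=0$. Hence $F$ divides $\theta_{c-1}$. Since
$|c-1|<a-1$, the function $\theta_{c-1}$ is nonzero and has extreme
exponents $\pm a$. It is thus a nonzero constant multiple of $F$. But it
has a triple zero at the origin, which contradicts $F'(0)\neq0$.
\end{proof}

\subsection{Results}
\begin{thm}\label{thm:main}
Suppose that the stencil $S\subset\Q^d$ is not contained in a line, and
that $P$ satisfies the 3SC. Then $P$ belongs to one of the following
cases, in which all vectors are rational.

\medskip\noindent
{\bf Case 1} (Hirota type):
\[
P=\sum_{i=1}^3\alpha_i\cosh(v_i\cdot p),\qquad
\alpha_1+\alpha_2+\alpha_3=0 .
\]
{\bf Case 2} (Miwa type):
\[
P=\sum_{i=1}^4\alpha_i\cosh(v_i\cdot p),\qquad
\sum_{i=1}^4\alpha_i=0,\qquad\sum_{i=1}^4v_i=0 .
\]
{\bf Case 3} (four hyperbolic sines):
\[
P=\alpha\prod_{k=1}^4\sinh(w_k\cdot p).
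\]
{\bf Case 4} (separable, with a triple factor):
\[
P=F(u\cdot p)\,\sinh(w\cdot p),\qquad
\text{$u,w$ independent,\quad $F$ odd,\quad $F'(0)=0$.}
\]
\end{thm}

\begin{proof}
We may assume that $S$ spans $\Q^d$. The conditions $\sum\alpha_i=0$ are
just $P(0)=0$, so for Cases 1 and 2 only the stencil matters. Let first
$d=2$. If $P$ is a constant multiple of a product \eqref{eq:Pi}, we are
in Case 3. Otherwise $\Delta$ is as in \eqref{eq:shapes}.

\medskip\noindent\emph{The parallelogram.}
Choose coordinates in which $\Delta=[-1,1]^2$ and the top edge is bare.
Suppose that this edge does not split. By Lemma \ref{lem:edge}(i), the
points of $S$ off the top and bottom edges, if there are any, are
congruent modulo $(2,0)$ to $\pm v$ for a single point $v=(r,r')\in S$.
If $|r|<1$, only $\pm v$ are available, and we are in Case 1. If
$|r|=1$, then $S\subset\{(\pm1,\pm1),(\pm1,\pm r')\}$. This is Case 2,
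because
\begin{equation}\label{eq:rect}
(1,1)+(1,-1)+(-1,r')+(-1,-r')=0 .
\end{equation}

If the edge splits, then $P/\sinh x$ has a vertical segment as its
Newton polygon. After exchanging the coordinates, $P=F(x)\sinh y$ with
$F$ odd. If $F'(0)=0$, we are in Case 4. Otherwise Lemma \ref{lem:sep}
gives $S\subset\{(\pm a,\pm1),(\pm b,\pm1)\}$, which is Case 2 as in
\eqref{eq:rect}.

\medskip\noindent\emph{The hexagon.}
Write $\Delta=\sum_{i=1}^3[-w_i,w_i]$, with the signs of the $w_i$
chosen so that some positive combination of them is zero. Put
\[
v_0=w_1+w_2+w_3,\qquad v_i=v_0-2w_i\quad(i=1,2,3).
\]
The vertices are $\pm v_1,\pm v_2,\pm v_3$. For $\{i,j,k\}=\{1,2,3\}$,
let $E_i$ be the edge from $v_j$ to $-v_k$. Its endpoints differ by
$2w_i$, and $v_i$ lies off $\pm E_i$. Since $v_1+v_2+v_3-v_0=0$, Case 2
follows once we show that
\[
S\subset K:=\{\pm v_0,\pm v_1,\pm v_2,\pm v_3\}
=\{\pm w_1\pm w_2\pm w_3\}.
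\]

Suppose that two of the $E_i$ split, say $E_2$ and $E_3$. Then
$P=Q\sinh(w_2\cdot p)\sinh(w_3\cdot p)$, where $Q$ has Newton polygon
$[-w_1,w_1]$. Up to a constant and a single exponential, $Q$ equals
$P_{E_1}$. As $E_1$ is bare, the only exponents of $Q$ are $\pm w_1$,
and so $S\subset K$.

We may therefore assume that $E_1$ and $E_2$ do not split. Suppose that
$v\in S\setminus K$. All edges are bare, so $v$ is an interior point.
Applying Lemma \ref{lem:edge}(i) to $v$ and $v_i$, we find signs
$\epsilon_1,\epsilon_2$ with
\begin{equation}\label{eq:cong}
v\equiv\epsilon_iv_0\pmod{2w_i\Z}
\end{equation}
for $i=1,2$. If \eqref{eq:cong} held with the same sign for two indices,
then $v=\pm v_0$, because the $w_i$ are pairwise independent. Hence
$\epsilon_1=-\epsilon_2$. Then $v$ or $-v$ is the intersection point of
the lines $v_0+\Q w_1$ and $-v_0+\Q w_2$, and so
$S\setminus K=\{\pm v\}$.

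We claim that \eqref{eq:cong} also holds for $i=3$ with some sign. If
$E_3$ does not split, this is again Lemma \ref{lem:edge}(i). If it
splits, then $P$ vanishes on the group $e^{2w_3\cdot s}=1$. On this
group the terms $v_1$ and $v_2$ cancel, and
$\cosh(v_3\cdot s)=\cosh(v_0\cdot s)$. So $\cosh(v\cdot s)$ is a
constant multiple of $\cosh(v_0\cdot s)$, and the claim follows from the
independence of characters. Two of the three signs must now agree, which
gives $v=\pm v_0$, a contradiction. Thus $S\subset K$.

\medskip\noindent\emph{Higher dimensions.}
Let $d\ge3$. Let $\Sigma$ be the finite set consisting of $S$, of $S+S$,
and of the exponents of all products \eqref{eq:Pi} with $g,h,v,v'\in S$.
Choose a linear map $\pi:\Q^d\to\Q^2$ that is injective on $\Sigma$ and
keeps every independent pair of vectors in $S-S$ independent. This only
requires finitely many nonzero polynomials in the entries of $\pi$ not
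to vanish. The symbol $\pi P$ satisfies the 3SC, and its stencil
$\pi(S)$ is not contained in a line. We use the planar result in the
form just proved.

If $\pi P$ has at most three terms, then so has $P$. If it has four
terms with $\sum\pi(v_i)=0$, $v_i\in S$, then $v_1+v_2=-v_3-v_4$ by
injectivity on $S+S$, and $P$ is in Case 2. If $\pi P=\alpha\,\pi\Pi$,
with $\Pi$ built from points of $S$, then $P=\alpha\Pi$ by injectivity
on $\Sigma$. Finally, if $\pi P$ were in Case 4, then $\pi(S)$ would lie
on a line and its negative. By the choice of $\pi$ the same would be
true of $S$, which is impossible for $d\ge3$.
\end{proof}

\section{Post processing}
We now go through the four cases and prove the following converse.

\begin{thm}\label{thm:conv}
The symbols of Cases 1 and 2 are projections of the equations of Hirota
and Miwa, respectively, and they satisfy the NSC for every $N$. The
symbols of Case 3 satisfy the 3SC. The squarefree symbols of Case 3 do
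not satisfy the 4SC.
\end{thm}

In Cases 3 and 4 the set $V$ is a union of affine hyperplanes, and in
Case 4 the symbol is not squarefree. The two theorems therefore combine
as follows.

\begin{cor}\label{cor:main}
Suppose that the stencil is not contained in a line.
\begin{itemize}
\item[(a)] If $V$ is not a union of affine hyperplanes, then the 3SC
holds if and only if $P$ is in Case 1 or 2. All NSC then hold.
\item[(b)] If $P$ is squarefree, then the 3SC holds if and only if $P$
is in Case 1, 2 or 3. The 3SC and the 4SC both hold if and only if $P$
is in Case 1 or 2.
\end{itemize}
\end{cor}

\subsection{Cases 1 and 2}
\subsubsection{Reduction from the master equations}
The stencil of \eqref{eq:Miwa} is the cube $\{\pm\frac12\}^3$. Its four
terms correspond to the vectors
\[
\tfrac12(-1,1,1),\quad\tfrac12(1,-1,1),\quad\tfrac12(1,1,-1),\quad
\tfrac12(-1,-1,-1),
\]
whose sum is zero. The first three are independent, and they give the
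terms of \eqref{eq:Hirota}. The projection that sends them to
$v_1,v_2,v_3$ produces Case 1 from Hirota's equation and Case 2 from
Miwa's; compare \cite[Prop.~3.3]{Mase}. Case 1 is contained in Case 2,
with $\alpha_4=0$. It is therefore enough to verify the NSC for all
symbols on the cube. This is essentially known, but the parameters $a_i$
do not reach all coefficients, so we give the short argument.

\subsubsection{A convenient parametrization}
Put $z_i=e^{2x_i}$. The even symbols on the cube that vanish at the
origin are
\begin{equation}\label{eq:cube}
P=\sinh x_1\sinh x_2\sinh x_3\,\sum_{i=1}^3k_i\coth x_i,
\qquad k\in\C^3\setminus\{0\}.
\end{equation}
Up to a monomial factor they have degree at most one in each $z_i$, so
they are squarefree. The plane wave factors \eqref{eq:PWF} give
\[
\coth x_i=-\frac{1}{\kappa+\kappa'}\,\frac1{a_i}
-\frac{\kappa\kappa'}{\kappa+\kappa'}\,a_i .
\]
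Suppose that the $a_i^2$ are nonzero and distinct. Then these points
fill a dense subset of the plane spanned by $(a_i)$ and $(1/a_i)$. Hence
the symbol of \eqref{eq:Miwa} is \eqref{eq:cube}, with $k$ fixed up to
scale by
\begin{equation}\label{eq:ka}
\sum k_ia_i=0,\qquad\sum k_i/a_i=0 .
\end{equation}

Conversely, let $k$ be given with $k_1k_2k_3\ne0$ and
$k_1\pm k_2\pm k_3\ne0$. Equations \eqref{eq:ka} define a line and a
conic in the projective plane, and these meet. At a common point all
$a_i$ are nonzero, since $k_1k_2k_3\neq0$. The $a_i^2$ are distinct,
since for example $a_1=\pm a_2$ would give $(k_1\pm k_2)^2=k_3^2$. For
such $k$ the points of $V$ with some $\sinh x_i=0$ form only curves, so
Miwa's momenta are dense in the surface $V$. By Section 2.3, $\HH_N$
vanishes on $V^N$.

\subsubsection{Special values}
Any other $k\ne0$ is a limit of the values just considered. By Hurwitz's
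theorem every zero of the limiting symbol is a limit of zeros of the
approximating symbols. Hence $\HH_N$ again vanishes on $V^N$. Since
\eqref{eq:cube} is squarefree, it satisfies the NSC, and so do all its
projections.

\subsection{Case 3}
This is the lattice counterpart of the example $D_xD_yD_zD_t$
\cite{Hbook,GP}.

\subsubsection{Three solitons}
Put
\[
\Psi(x_1,x_2,x_3)=\sinh(x_1+x_2+x_3)\prod_{i<j}\sinh(x_i-x_j).
\]
We first note that
\begin{equation}\label{eq:Psi}
\sum_{\sigma\in\{\pm1\}^3}\Psi(\sigma_1x_1,\sigma_2x_2,\sigma_3x_3)=0 .
\end{equation}
Indeed, the sum is antisymmetric in three variables, while in each
variable it lies in the two-dimensional span of $\cosh x$ and
$\cosh3x$.

Every symbol of Case 3 is a projection of the one in which
$w_1,\dots,w_4$ is the standard basis of $\Q^4$. That symbol is
squarefree, so we may check its 3SC pointwise. With
$x_{ik}=w_k\cdot p_i$ and $\alpha=1$,
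\[
\HH_3=\sum_\sigma\prod_{k=1}^4
\Psi(\sigma_1x_{1k},\sigma_2x_{2k},\sigma_3x_{3k}).
\]
For each $i$ the dispersion relation gives some $k$ with
$\sinh x_{ik}=0$. If the same $k$ serves for two values of $i$, then
every summand is zero. Otherwise we may assume that $\sinh x_{ii}=0$ for
$i=1,2,3$. When $\sinh x_3=0$ we have
\[
\Psi(\sigma_1x_1,\sigma_2x_2,\sigma_3x_3)=\sigma_1\sigma_2\,
\cosh x_3\,\sinh x_1\sinh x_2\,(\sinh^2x_1-\sinh^2x_2).
\]
So the first three factors depend on $\sigma$ only through
$\sigma_2\sigma_3\cdot\sigma_1\sigma_3\cdot\sigma_1\sigma_2=1$. The sum
of the fourth factor vanishes by \eqref{eq:Psi}.

\subsubsection{Four solitons}
If $P$ is squarefree, the $w_k$ are pairwise independent. After a
projection that preserves this, we have $d=2$. Changing signs and
renumbering, we may assume that $[ij]:=\det(w_i,w_j)>0$ for $i<j$.
Define $p_i\in V$ by $w\cdot p_i=t_i\det(w_i,w)$, so that
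$x_{ik}=t_i[ik]$ and $x_{ii}=0$.

Consider the part of $\HH_4$ of lowest degree in $t_1,\dots,t_4$. It is
obtained by replacing every $\sinh$ by its argument. In the factor
belonging to $w_k$, the pairs of indices that contain $k$ contribute
$\pm\prod_{i\ne k}\sigma_ix_{ik}$. Taken over all $k$, these factors
$\sigma_i$ cancel $\prod_{i<j}\sigma_i\sigma_j$ in \eqref{eq:HN}. Up to
a nonzero monomial, we are left with the part of
$\psi_1\psi_2\psi_3\psi_4$ that is even in every $t_i$. Here
\begin{align*}
\psi_k&=(X+Y+Z)(X-Y)(X-Z)(Y-Z)\\
&=X^3(Y-Z)-Y^3(X-Z)+Z^3(X-Y),
\end{align*}
where $X,Y,Z$ are the $x_{ik}$ with $i\ne k$, in increasing order of
$i$.

We compute the coefficient of $t_1^6t_2^6t_3^2t_4^2$. Neither $t_3$ nor
$t_4$ can be cubed, so $\psi_1\psi_2$ contributes only through
\[
x_{21}^3x_{12}^3\,(x_{31}-x_{41})(x_{32}-x_{42}).
\]
Then $\psi_3\psi_4$ must supply $t_1^3t_2^3$, and the terms that do so
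are
\[
-(x_{13}^3x_{24}^3+x_{14}^3x_{23}^3)\,x_{34}x_{43}.
\]
With $A=[13][24]$ and $B=[14][23]$, the coefficient is therefore
\[
[12]^6\,[34]^2\,(A+B)(A^3+B^3)>0 .
\]
So $\HH_4$ does not vanish on $V^4$. This completes the proof of Theorem
\ref{thm:conv}.

\subsubsection{An example}
The choice $2w_k=(1,0),(0,1),(1,1),(1,-1)$ gives a multiple of
\[
\sinh\tfrac{3x}2\sinh\tfrac y2-\sinh\tfrac x2\sinh\tfrac{3y}2,
\]
which is the symbol of \eqref{eq:example}. This equation has four terms
and fits on a $4\times4$ stencil. Since it fails the 4SC, it is not a
projection of either master equation.

\subsection{Case 4}
For this degenerate case Theorem \ref{thm:main} gives only a necessary
form, and we have not determined all admissible $F$. The case cannot be
dropped, as $P=\sinh^5\!x\,\sinh y$ shows. This symbol has six terms and
vanishes to order six at the origin, so it is in none of Cases 1--3. We
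check that it satisfies the 3SC.

Here $\HH_3=\sum_\sigma\Psi(\sigma x)^5\,\Psi(\sigma y)$. Each of $\Psi$
and $\Psi^5$ is the sum of a part that is even in all variables and
three parts that are odd in exactly two. The sum over $\sigma$ pairs
parts of the same type, and the even part of $\Psi$ is zero by
\eqref{eq:Psi}. The part of $\Psi(y)$ that is odd in $y_1,y_2$ is
divisible by $\sinh y_1\sinh y_2$. The part of $\Psi(x)^5$ that is odd
in $x_1,x_2$ is antisymmetric in these variables, and vanishes to order
at least five at $x_1=x_2=0$. Its Taylor series therefore contains no
$x_1^jx_2^k$ with $j,k\le4$. By antiperiodicity the same holds at every
point of $(\pi i\Z)^2$, so this part lies in
$(\sinh^5x_1,\sinh^5x_2)$. The product of the two parts thus lies in
$(P(p_1),P(p_2))$, and the other two types are handled in the same way.

\subsection{The $3\times3$ stencil}
Here the possible terms are $0,(1,0),(0,1),(1,1),(1,-1)$. Any three of
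them give Case 1. Reduction modulo $2$ shows that four of them can have
a vanishing signed sum only if a diagonal is left out, and both such
choices work. We obtain two four-term families, which contain seven of
the ten three-term equations, and three further three-term equations.
These are the cases called 1a, 1b, 2, 3a and 3b in \cite{HZ}.

Our Case 3 also contains the five-term symbol
$(\cosh x-1)(\cosh y-1)$. All its solitons have $e^x=1$ or $e^y=1$.
These values lie at infinity in the variables of \cite{HZ}, which is why
the symbol does not appear there.

\section{Conclusions}
The outcome of the $3\times3$ search of \cite{HZ} reflects a general
fact. On any stencil that is not contained in a line, a one-component
bilinear equation with a curved dispersion relation satisfies the
three-soliton condition exactly when it is a projection of Hirota's or
Miwa's equation. Searches on larger stencils cannot produce anything new
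of this kind. For such an equation the test can be done by inspection:
there must be at most four terms, and if there are four, their shift
vectors must add up to zero for some choice of signs.

For squarefree symbols the classification is complete. The only other
equations are the products of four hyperbolic sines, and the
four-soliton condition removes them.

Three questions remain open here, all concerning symbols with repeated
factors. The first is the exact list of functions $F$ in Case 4. The
second is the classification under the weaker requirement that $\HH_3$
vanish pointwise. The third is the case of stencils on a line, that is,
of ordinary difference equations, whose symbols always have a multiple
zero at the origin.

\end{document}
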